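\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Ph}{\hat{P}}
\newcommand{\fh}{\hat{f}_n}
\newcommand{\ft}{\tilde{f}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{prooftitle}[1]{\medskip\noindent\textsc{Proof #1}\par\noindent\ignorespaces}{\hfill$\Box$\par\medskip}

\begin{document}

\title{The rate of convergence of the smoothed log-concave\\ maximum likelihood estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Chen and Samworth proved that the smoothed log-concave maximum likelihood estimator on $\R^d$ is consistent. We determine its worst-case risk over all log-concave densities, in every dimension and up to logarithmic factors. In both total variation and squared Hellinger loss it is $n^{-1/(d+3)}$ for $d\le 4$ and $n^{-1/(2d-1)}$ for $d\ge4$. The estimator is therefore not minimax rate optimal in any dimension, although smoothing does no harm to the rate when the true density is smooth. The main step is to find the exact order of the amount by which the unsmoothed estimator underestimates the covariance matrix. The same arguments give the total variation risk of the unsmoothed estimator, which turns out to be minimax, up to logarithmic factors, if and only if $d\le4$.
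\end{abstract}

\section{Introduction}

A log-concave density on $\R^d$ can be estimated by maximum likelihood without any tuning parameter. The estimate has ridges, vanishes outside the convex hull of the data, and has a smaller covariance matrix than the sample. All three features are removed by convolving it with the Gaussian density that restores the sample covariance. This was proposed by D\"umbgen and Rufibach (2009) for $d=1$ and developed for general $d$ by Chen and Samworth (2013), whose main theorem shows that the smoothed estimator converges almost surely in exponentially weighted norms. That theorem gives no rate, and so leaves three questions open:
\begin{enumerate}[(a)]
\setlength{\itemsep}{0pt}
\item How large is the automatically chosen bandwidth?
\item How quickly does the smoothed estimator converge?
\item Does it retain the minimax optimality of the unsmoothed estimator?
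\end{enumerate}

We answer these questions for log-concave data, up to logarithmic factors and with no further assumption on the density. Section~\ref{Sec:Def} recalls the estimator, and Section~\ref{Sec:Theory} gives matching upper and lower bounds for its risk and its bandwidth. Section~\ref{Sec:Comp} compares it with the unsmoothed estimator, whose total variation risk we also determine. Section~\ref{Sec:Test} draws a consequence for testing log-concavity. The proofs are in the Appendix.

Much is known about the unsmoothed estimator. Kim and Samworth (2016) and Kur, Dagan and Rakhlin (2019) showed that its worst-case squared Hellinger risk is $n^{-4/5}$ for $d=1$ and $n^{-2/(d+1)}$ for $d\ge2$, up to a logarithm, and that these rates are minimax. The latter paper also showed that the minimax rate in total variation is $n^{-2/(d+4)}$ up to logarithms, using a different estimator. Feng et al.\ (2021) study adaptation, Barber and Samworth (2021) study misspecification, and Samworth (2025) gives a survey. For the smoothed estimator, the only rates we know of are univariate. Laha (2021, Lemma~D.1) obtained $O_p(n^{-1/5})$ in Hellinger distance under regularity conditions for a location model, and Saha, Das and Laha (2023) treat a two-sample version. Bounding the covariance error through the known Hellinger rates gives a total variation rate of $n^{-1/5}$ for $d=1$ and $n^{-1/(2d+2)}$ for $d\ge2$. Our upper bound is faster than this by a power of $n$ in every dimension.

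Our proofs use the regions of Macbeath (1952) and their covering properties (Ewald, Larman and Rogers, 1970). We count them by passing to polar bodies, as do Arya et al.\ (2019). The use of Lipschitz approximations to the log-density comes from D\"umbgen, Samworth and Schuhmacher (2011) and Barber and Samworth (2021). One of our lower bounds takes a piecewise affine log-density with $\sqrt n$ pieces, an idea of Kur et al.\ (2024) in convex regression.

\section{The smoothed log-concave maximum likelihood estimator}

\subsection{Definition and notation}
\label{Sec:Def}

Let $\mathcal F_d$ be the class of upper semi-continuous log-concave densities on $\R^d$. Let $X_1,\dots,X_n$ be independent with density $f_0\in\mathcal F_d$, distribution $P_0$ and covariance matrix $\Sigma$, and let $\fh$ maximise the likelihood over $\mathcal F_d$. Write $\hat\Sigma$ for the unbiased sample covariance matrix and $\tilde\Sigma$ for the covariance matrix of $\fh$. The matrix $\hat A=\hat\Sigma-\tilde\Sigma$ is positive definite, and the smoothed estimator is
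\[
\ft=\fh*\phi_{\hat A},
\]
where $\phi_A$ is the $N_d(0,A)$ density. We use the losses $\|f-g\|_1=\int|f-g|$ and $d_H^2(f,g)=\int(f^{1/2}-g^{1/2})^2$, which satisfy $d_H^2(f,g)\le\|f-g\|_1\le2d_H(f,g)$.

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$ and may change between occurrences, and $n\ge C$. \emph{We write $a\lesssim b$ if $a\le C(\log n)^Cb$}, and $a\approx b$ if $a\lesssim b\lesssim a$. An event holds \emph{with high probability} if its probability is at least $1-Cn^{-2}$. The two rates that will appear are
\[
r_n=\begin{cases}n^{-1/(d+3)}&\text{if }d\le4,\\ n^{-1/(2d-1)}&\text{if }d\ge4,\end{cases}
\qquad\qquad
s_n=\begin{cases}n^{-2/(d+4)}&\text{if }d\le4,\\ n^{-1/d}&\text{if }d\ge4.\end{cases}
\]

\subsection{Theoretical performance}
\label{Sec:Theory}

The worst case is attained at a single density, namely
\[
f_\flat(x)\propto\exp\{-(x_1^2+\dots+x_{d-1}^2)\}\,\one_{[0,1]^d}(x).
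\]

\begin{thm}
\label{Thm:Main}
For every $d\ge1$,
\[
\sup_{f_0\in\mathcal F_d}\E\|\ft-f_0\|_1\approx r_n
\qquad\text{and}\qquad
\sup_{f_0\in\mathcal F_d}\E\,d_H^2(\ft,f_0)\approx r_n .
\]
More precisely, for each $f_0\in\mathcal F_d$ we have $\|\ft-f_0\|_1\lesssim r_n$ with high probability, and for $f_0=f_\flat$ we have $d_H^2(\ft,f_0)\gtrsim r_n$ with high probability.
\end{thm}

The loss is governed by the bandwidth, which is the subject of the next theorem.

\begin{thm}
\label{Thm:Cov}
For each $f_0\in\mathcal F_d$, we have $\tr(\Sigma^{-1}\hat A)\lesssim r_n^2$ with high probability. For $f_0=f_\flat$, we have $\hat A_{dd}\gtrsim r_n^2$ with high probability.
\end{thm}

In particular, for $d\ge2$ the covariance matrix of $\fh$ need not be $\sqrt n$-consistent. The exponents can be understood informally as follows. At precision $t$, the function $\log f_\flat$ is affine on each of $t^{-(d-1)/2}$ thin boxes that run the full length of the last coordinate. Each box contains about $N=nt^{(d-1)/2}$ observations, from which $\log\fh$ acquires a spurious curvature of order $N^{-\min(1/2,2/d)}$ in that coordinate. Equating this with $t$ gives $t=r_n^2$. Gaussian smoothing with variance $t$ then moves mass $t^{1/2}$ out of the support. Most of our work goes into showing that no log-concave density is worse.

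Theorem~2 of Chen and Samworth (2013) shows that $\int e^{a\|x\|}|\ft-f_0|\to0$ almost surely whenever $f_0(x)\le e^{-a_0\|x\|+b_0}$ and $a<a_0$. We can now supply the rate.

\begin{cor}
\label{Cor:Weighted}
Suppose that $f_0\in\mathcal F_d$ satisfies $f_0(x)\le e^{-a_0\|x\|+b_0}$, and let $0\le a<a_0/2$. Then, almost surely,
\[
\int_{\R^d}e^{a\|x\|}|\ft(x)-f_0(x)|\,dx=O(r_n\log^Cn).
\]
\end{cor}

By Theorem~\ref{Thm:Main}, the power of $n$ cannot be improved. Some restriction beyond $a<a_0$ is needed. Indeed, for the standard exponential density, Theorem~\ref{Thm:Cov} shows that $\ft$ gives mass $o(n^{-2})$ to $(\max_iX_i+1,\infty)$, so the integral is at least $n^{a-1+o(1)}$.

We have not optimised the logarithmic factors or the range of $a$. Our results concern log-concave $P_0$ only; we do not obtain rates under misspecification or in the supremum norm.

\subsection{Comparison with the unsmoothed estimator}
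\label{Sec:Comp}

The Hellinger theory bounds the total variation risk of $\fh$ by $n^{-1/(d+1)}$, up to logarithms, when $d\ge2$. This is not sharp for any $d\ge3$.

\begin{thm}
\label{Thm:MLE}
For every $d\ge1$, we have $\sup_{f_0\in\mathcal F_d}\E\|\fh-f_0\|_1\approx s_n$.
\end{thm}

Thus, up to logarithmic factors, $\fh$ is minimax in total variation exactly when $d\le4$, although it is minimax in Hellinger distance for all $d$. Table~\ref{Tab} collects the exponents.

\begin{table}[ht]
\centering
\begin{tabular}{|l|cccccc|}
\hline
$d$&1&2&3&4&5&6\\ \hline
$\ft$, either loss (Theorem~\ref{Thm:Main})&1/4&1/5&1/6&1/7&1/9&1/11\\
$\fh$, total variation (Theorem~\ref{Thm:MLE})&2/5&1/3&2/7&1/4&1/5&1/6\\
minimax, total variation (known)&2/5&1/3&2/7&1/4&2/9&1/5\\
minimax and $\fh$, squared Hellinger (known)&4/5&2/3&1/2&2/5&1/3&2/7\\ \hline
\end{tabular}
\caption{The exponent $\beta$ in the worst-case risk $n^{-\beta}$.}
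\label{Tab}
\end{table}

The slow rate of $\ft$ is caused by the discontinuity of $f_\flat$. For smooth densities, such as the Gaussian mixtures in the simulations of Chen and Samworth (2013), the picture is different.

\begin{cor}
\label{Cor:Smooth}
Let $f_0\in\mathcal F_d$, and allow the constants to depend on $f_0$.
\begin{description}
\item[(a)] If $f_0^{1/2}$ has a square-integrable weak gradient on $\R^d$, then $\E\,d_H^2(\ft,f_0)\lesssim r_n^2$.
\item[(b)] If $f_0$ is positive and twice continuously differentiable, with $\int\|\nabla^2f_0\|^2/f_0<\infty$, then
\[
\E\,d_H^2(\ft,f_0)\lesssim\E\,d_H^2(\fh,f_0)+r_n^4\qquad\text{and}\qquad\E\|\ft-f_0\|_1\lesssim s_n.
\]
\end{description}
\end{cor}

The term $r_n^4$ is smaller than the minimax squared Hellinger rate for every $d$. When $d=1$, parts (a) and (b) give Hellinger rates $n^{-1/4}$ and $n^{-2/5}$ respectively, up to logarithms.

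\section{The trace test of log-concavity}
\label{Sec:Test}

Chen and Samworth (2013) test log-concavity by comparing $\tr(\hat A)$ with a bootstrap distribution, and prove that the power tends to one. Theorem~\ref{Thm:Cov} identifies the scale of the statistic under the null hypothesis. Consider the affine invariant version $T_n=\tr(\hat\Sigma^{-1}\hat A)$, and note that $\Sigma/2\le\hat\Sigma\le2\Sigma$ with high probability. For large enough $C$, the test that rejects when $T_n>r_n^2\log^Cn$ therefore has size $O(n^{-2})$, uniformly over $\mathcal F_d$. By their Theorem~5, it is consistent against every non-degenerate alternative with finite second moments. A deterministic critical value below $r_n^2\log^{-C}n$, on the other hand, gives a test whose size tends to one.

\appendix
\section{Appendix}

\subsection{Preliminaries}

We write $Qg=\int g\,dQ$, $|S|$ for the volume of $S$, $B$ for the closed unit ball and $e_1,\dots,e_d$ for the standard basis. If $E$ is an ellipsoid or a box, $2E$ and $3E$ are its dilates about its centre. Let $\Pn$ be the empirical distribution and $\Ph$ the distribution with density $\fh$, and put
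\[
u=-\log\fh,\quad v=-\log f_0,\quad \xi=\Pn-P_0,\quad\nu=\Pn-\Ph,\quad q(x)=\|x\|^2,\quad\gamma=\min(1/2,2/d).
\]
The convex function $u$ is infinite outside the convex hull $D$ of the data. The set $D$ is a finite union of polytopes, called \emph{cells}, on each of which $u$ is affine (Cule, Samworth and Stewart, 2010). By Remark~2.3 of D\"umbgen et al.\ (2011),
\begin{equation}
\label{Eq:KKT}
\nu(u)=0,\qquad\text{and}\qquad\nu(W)\ge0\ \text{ for every convex }W:D\to\R.
\end{equation}
Given the data, the theorem of Strassen (1965) therefore provides $Y\sim\Ph$ and $X\sim\Pn$ with $\E(X|Y)=Y$. Since $\E u(X)=\E u(Y)$, the function $u$ is almost surely affine on the segment $[Y,X]$. Moreover,
\begin{equation}
\label{Eq:Trace}
\nu(q)=\E\|X-Y\|^2,\qquad\tr(\hat A)=\nu(q)+\tr(\hat\Sigma)/n,\qquad\hat A_{dd}\ge\nu(x_d^2).
\end{equation}

Both estimators are affine equivariant, and isotropic log-concave densities satisfy $f(x)\le Ce^{-c\|x\|}$ (see Samworth, 2025). Until the end of Section~\ref{Sec:Upper}, we therefore take $P_0$ to have mean zero and $\Sigma=(C\log n)^{-2}I$, with $C$ so large that $P_0(B^c)\le n^{-4}$. Then $\sup f_0\lesssim1$, and $D\subseteq B$ with high probability.

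\begin{lem}
\label{Lem:Local}
Suppose that $\sup f_0\lesssim 1$. Fix an ellipsoid or box $E$, a Borel set $S\subseteq E$ and a constant $b$. With probability at least $1-n^{-b}$,
\begin{description}
\item[(a)] $|\xi(\varphi\one_S)|\lesssim|E|^{1-\gamma}n^{-\gamma}+1/n$ for all convex $\varphi:2E\to[-1,1]$;
\item[(b)] $|\xi(K)|\lesssim|E|(n|E|)^{-2/(d+3)}+1/n$ for all convex sets $K\subseteq E$.
\end{description}
\end{lem}

\begin{proof}
We use the entropy bounds of Bronshtein (1976), after mapping $E$ affinely to a unit ball or cube.

(a) The functions $\varphi$ are uniformly Lipschitz on $E$, so their $\epsilon$-entropy in the supremum norm is at most $C\epsilon^{-d/2}$. Condition on the number $N$ of observations in $S$. Dudley's integral truncated at $N^{-\gamma}$ and the bounded differences inequality show that the sum of $\varphi$ over these observations is within $\lesssim N^{1-\gamma}$ of its conditional mean, uniformly in $\varphi$. By Bernstein's inequality, $N\lesssim n|E|+1$ and $|N-nP_0(S)|\lesssim(n|E|)^{1/2}+1$. These bounds give (a).

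(b) If $n|E|<1$, then $\Pn(E)+P_0(E)\lesssim1/n$. Otherwise, let $\epsilon=(n|E|)^{-2/(d+3)}$. The convex subsets of $E$ can be covered by brackets of volume $\epsilon|E|$, and the logarithm of the number needed is $\lesssim\epsilon^{-(d-1)/2}=n|E|\epsilon^2$. Apply Bernstein's inequality to their endpoints.
\end{proof}

\begin{lem}
\label{Lem:Crude}
With high probability, $\sup\fh\le C\sup f_0$ and
\[
\Pn(u-\log n)_++d_H^2(\fh,f_0)\lesssim n^{-2/(d+3)}.
\]
\end{lem}

\begin{proof}
Let $x_0$ minimise $u$. By convexity, $\Ph e^{(u-u(x_0))/2}\le\int e^{-u((x+x_0)/2)}\,dx=2^d$. Hence $\Pn\{u-u(x_0)\}=\Ph\{u-u(x_0)\}\le2d$. The convex set $\{\fh\ge e^{-4d}\sup\fh\}$ thus has $\Pn$-mass at least $1/2$, and so $P_0$-mass at least $1/4$ by Lemma~\ref{Lem:Local}(b). Its volume is at most $e^{4d}/\sup\fh$, which proves the first claim.

Let $\bar u=\min(u,\log n)$. Since $\Pn u\le\Pn v$ and $\log x\le x-1-(x^{1/2}-1)^2$,
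\[
\Pn(u-\log n)_+\le\Pn(v-\bar u)\le\xi\{(v-\bar u)\one_B\}+C/n-\tfrac12d_H^2(\fh,f_0).
\]
We have $|\bar u|\le\log n$, so Lemma~\ref{Lem:Local}(b), applied to the sublevel sets of $\bar u$, gives $|\xi(\bar u\one_B)|\lesssim n^{-2/(d+3)}$. As above, $P_0e^{(v-\min v)/2}\le2^d$, so Bernstein's inequality gives $|\xi(v\one_B)|\lesssim n^{-1/2}$.
\end{proof}

\subsection{Macbeath regions and the empirical process}

Let $w$ be convex, let $x$ be an interior point of its domain, and put $\Delta_yw(x)=w(x+y)+w(x-y)-2w(x)$. The \emph{Macbeath region} of height $\tau$ at $x$, and its radius, are
\[
M(x)=\{y:\Delta_yw(x)\le\tau\},\qquad\ell(x)=\sup_{y\in M(x)}\|y\|.
\]
The set $M(x)$ is convex and symmetric. We use four elementary facts.
\begin{enumerate}[(M1)]
\setlength{\itemsep}{0pt}
\item $\Delta_{sy}w(x)\le s\Delta_yw(x)$ for $s\in[0,1]$.
\item If $a\le w$ is affine, then $w-a\le\tau+2(w-a)(x)$ on $x+M(x)$.
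\item If $x'\in x+M(x)/2$, then $M(x)/4\subseteq M(x')\subseteq3M(x)$.
\item If $x+M(x)/2$ meets $x'+M(x')/2$, then $M(x')\subseteq12M(x)$.
\end{enumerate}
The first two are immediate, and (M4) follows from (M3). For (M3), subtract a supporting affine function at $x$, so that $0\le w\le\tau$ on $x+M(x)$ and $w(x')\le\tau/2$. If $y\in M(x)/2$, then $\Delta_yw(x')\le2\tau$. If $y\in M(x')$, write $x=(2x'+x'')/3$ with $x''\in x+M(x)$, to obtain $\Delta_{2y/3}w(x)\le\frac23\{\tau+2w(x')+w(x'')\}\le2\tau$. In both cases, (M1) completes the argument.

\begin{lem}
\label{Lem:Count}
Let $w$ be a $C$-Lipschitz convex function on $\R^m$, where $1\le m\le d$, and let $0<t\le1$. Let $M_j$ be the Macbeath region of $\bar w=w+4tq$ of height $\tau=8t$ at $x_j\in3B$. If the sets $x_j+cM_j$ are disjoint, then there are at most $Ct^{-m/2}$ of them.
\end{lem}

\begin{proof}
Note that $M_j\subseteq B$, so $\sum_j|M_j|\le C$. Fix $j$, subtract a supporting affine function at $x_j$, and let $S=\{y:\bar w(x_j+y)\le\tau/2\}$. Then $S\cap(-S)\subseteq M_j$, so the polar bodies satisfy $M_j^\circ\subseteq S^\circ-S^\circ\subseteq(m+1)(S^\circ-g)$, where $g$ is the centroid of $S^\circ$. Also, $p^Ty\le\bar w(x_j+y)+\tau/2$ for all $y$ and all $p\in(\tau/2)S^\circ$. Restoring the affine function and putting $\kappa=1/(4m+4)$, we find $p_j$ such that
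\begin{equation}
\label{Eq:Dual}
\bar w(x_j+y)\ge\bar w(x_j)-\tau/2+p^Ty\qquad\text{for all }y\in\R^m,\ p\in p_j+2\kappa\tau M_j^\circ.
\end{equation}
Let $Q_j=p_j+\kappa\tau M_j^\circ$. Taking $\|y\|=1$ in \eqref{Eq:Dual} shows that $Q_j\subseteq CB$.

Let $w_p$ be the function $x\mapsto\bar w(x)-p^Tx$ minus its minimum. If $p\in Q_j$, then \eqref{Eq:Dual} gives $w_p(x_j)\le\tau/2$ and $w_p(x_j+y)\ge\kappa\tau\|y\|_{M_j}-\tau/2$, where $\|\cdot\|_{M_j}$ is the norm with unit ball $M_j$. Hence, by (M2),
\[
x_j+M_j\subseteq\{w_p\le2\tau\}\subseteq x_j+(3/\kappa)M_j.
\]
The middle set does not depend on $j$. By disjointness, each $p$ therefore lies in at most $C$ of the sets $Q_j$, so $\sum_j|Q_j|\le C$. John's theorem gives $|M_j||M_j^\circ|\ge c$, whence $\sum_j|M_j|^{-1}\le Ct^{-m}$. The result follows by Cauchy--Schwarz.
\end{proof}

From now on, $t$ is either $s_n$ or $r_n^2$. In both cases $t\ge n^{-2/(d+3)}$, and the rates are defined so that
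\begin{equation}
\label{Eq:Balance}
(t^{-d/2}/n)^\gamma=t\quad\text{if }t=s_n,\qquad\qquad(t^{-(d-1)/2}/n)^\gamma=t\quad\text{if }t=r_n^2.
\end{equation}
Call a pair $(w,W)$ of convex functions on $\R^d$ \emph{admissible} if $w$ is $3d$-Lipschitz and $|W-w|\le t$. For $\sigma\in(0,1]$, call it \emph{$\sigma$-flat} if, in addition, for each $z\in B$ with $W(z)\ne w(z)$, there are an affine function $a\le w$ and a point $z'$ with $\|z-z'\|\ge\sigma$ such that $w-a\le3t$ at both $z$ and $z'$.

\begin{lem}
\label{Lem:Noise}
The following hold with high probability.
\begin{description}
\item[(a)] If $t=s_n$, then $|\xi\{(W-w)\one_B\}|\lesssim t^2$ for all admissible pairs.
\item[(b)] If $t=r_n^2$, then $|\xi\{(W-w)\one_B\}|\lesssim t^2\sigma^{-\gamma}$ for all $\sigma\in(0,1]$ and all $\sigma$-flat pairs.
\end{description}
\end{lem}

\begin{proof}
\emph{Step 1: a covering.} Use the Macbeath regions of $\bar w=w+4tq$ of height $\tau=8t$, which satisfy $ctB\subseteq M(x)\subseteq B$. Let $c_1=1/(208\sqrt d)$. Choose a maximal family of points $x_j\in2B$ whose \emph{cores} $x_j+c_1M_j$ are disjoint, where $M_j=M(x_j)$. Write $\ell_j=\ell(x_j)$, and let $a_j$ support $\bar w$ at $x_j$. By (M4), the sets $x_j+13c_1M_j$ cover $2B$.

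Let $\mathcal E$ be the family of ellipsoids $x+TB$ for which the entries of $x$ and $T$ lie in $n^{-2}\mathbb Z\cap[-3,3]$. By John's theorem and rounding, there are $E_j\in\mathcal E$ with
\[
x_j+13c_1M_j\subseteq E_j\subseteq x_j+M_j/8.
\]
By (M4) and a comparison of volumes, each $E_j$ meets at most $C$ others. Put $S_j=(B\cap E_j)\setminus\bigcup_{i<j}E_i$. Whatever $w$ may be, the pairs $(E_j,S_j)$ then belong to a fixed family of cardinality at most $n^C$, and we apply Lemma~\ref{Lem:Local}(a) to all of its members.

On $2E_j\subseteq x_j+M_j$, the function $W-w$ is the difference of the convex functions $W+4tq-a_j$ and $\bar w-a_j$, which are both bounded by $9t$. By Lemma~\ref{Lem:Count}, there are at most $Ct^{-d/2}\le Cnt$ indices. Writing $J$ for the set of $j$ such that $S_j$ meets $\{W\ne w\}$, we obtain
\begin{equation}
\label{Eq:Sum}
|\xi\{(W-w)\one_B\}|\lesssim tn^{-\gamma}\sum_{j\in J}|M_j|^{1-\gamma}+t^2.
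\end{equation}
H\"older's inequality bounds the sum by $Ct^{-d\gamma/2}$, and (a) follows from \eqref{Eq:Balance}.

\emph{Step 2: there are few long regions.} Suppose that a hyperplane $H$ meets $x_j+c_1M_j/2$ at $z_j$. By (M3), the set $z_j+c_1M(z_j)/6$ lies in the $j$th core. Applying Lemma~\ref{Lem:Count} to the restriction of $w$ to $H$ shows that this happens for at most $Ct^{-(d-1)/2}$ indices $j$; the bound is trivial if $d=1$. Integrating over the hyperplanes orthogonal to each coordinate axis gives
\begin{equation}
\label{Eq:Long}
\sum_j\ell_j\le Ct^{-(d-1)/2}.
\end{equation}

\emph{Step 3: the short regions in $J$ have small volume.} We claim that, for a $\sigma$-flat pair,
\begin{equation}
\label{Eq:Short}
\sum_{j\in J:\,\ell_j\le\delta\sigma}|M_j|\le C\delta\qquad\text{for all }\delta>0.
\end{equation}
We may assume that $\delta<1/300$. Take such a $j$, and $z\in S_j$ with $W(z)\ne w(z)$. By convexity, we may choose the corresponding $z'$ at distance exactly $\sigma$ from $z$. Let $x$ be the midpoint of $z$ and $z'$, and let $y=z-x$. Then $\Delta_y\bar w(x)\le6t+2t$, so $y\in M(x)$. For $y'\in M(z)$, convexity gives $\Delta_{y'/2}\bar w(x)\le\frac12\Delta_{y'}\bar w(z)+\Delta_y\bar w(x)\le3\tau/2$, so $M(z)\subseteq3M(x)$.

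Choose $i$ with $x\in E_i$. By (M3), $\ell_i\ge\sigma/6$. By (M2), $\bar w-a_i$ is at most $\tau$ at $x$, at most $3\tau$ at $z$, and at most $7\tau$ on $z+M(z)$. Hence the convex set
\[
T_i=(x_i+13M_i)\cap\{\bar w-a_i\le7\tau\}
\]
contains both $x_i+M_i$ and $z+M(z)$. By (M3), the latter set contains the $j$th core.

If $z''\in x_i+(1-\epsilon)(T_i-x_i)$, then $z''+\epsilon M_i\subseteq T_i$. Thus $\epsilon M_i/14\subseteq M(z'')$, and $\ell(z'')\ge\epsilon\sigma/84$. Points of the $j$th core have $\ell\le3\delta\sigma$. Taking $\epsilon=300\delta$, we see that this core lies in $T_i\setminus\{x_i+(1-\epsilon)(T_i-x_i)\}$, a set of volume at most $C\delta|M_i|$. The cores are disjoint, so summing over $i$ proves \eqref{Eq:Short}.

Finally, $\gamma/(1-\gamma)\le1$ and $\ell_j\ge ct$. By H\"older's inequality, \eqref{Eq:Long} and a dyadic summation of \eqref{Eq:Short},
\[
\sum_{j\in J}|M_j|^{1-\gamma}\le\Bigl(\sum_j\ell_j\Bigr)^\gamma\Bigl(\sum_{j\in J}|M_j|\ell_j^{-\gamma/(1-\gamma)}\Bigr)^{1-\gamma}\lesssim t^{-(d-1)\gamma/2}\sigma^{-\gamma}.
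\]
Part (b) now follows from \eqref{Eq:Balance} and \eqref{Eq:Sum}.
\end{proof}

\subsection{Upper bounds}
\label{Sec:Upper}

We work on the event where $D\subseteq B$ and the conclusions of Lemmas~\ref{Lem:Crude} and~\ref{Lem:Noise} hold. In particular, $\sup\fh\lesssim1$ and $u\ge-\log n$.

The \emph{slope} of an affine function is the maximum norm of its gradient. For a convex function $h$ that is bounded on a bounded domain and infinite elsewhere, let $h_L$ be the supremum of its affine minorants of slope at most $L$. This supremum is attained at each $z$. If it is attained by a minorant of slope less than $L$, and $h$ is closed, then that minorant supports $h$ at $z$. This is because a local maximum of the concave function $p\mapsto p^Tz-h^*(p)$ is global, where $h^*$ is the conjugate of $h$.

For $z$ in the interior of a cell, let $L(z)$ be the least power of two that is at least $\max(1,\|\nabla u(z)\|_\infty)$. Let $\ell_*(z)\le1$ be the radius of the Macbeath region of $u$ of height $tL(z)$ at $z$. Below, $L$ runs through the powers of two in $[1,1/t]$, and $\tau=tL$. Let $R_L$ be the set of $z$ with $L(z)=L$ and $u(z)\le\log n$ such that
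\begin{equation}
\label{Eq:Regular}
u(z\pm te_i)\le u(z)+\tau\ \text{ for all }i,\qquad\text{and, if }L>1,\qquad u(z)-u_{L/4}(z)\ge\tau/4.
\end{equation}

\begin{lem}
\label{Lem:Regular}
We have $\Ph(R_L)\lesssim1/L$ and $1-\Ph(\bigcup_LR_L)\lesssim t$.
\end{lem}

\begin{proof}
Since $\fh$ is unimodal on lines, $\Ph\|\nabla u\|_\infty=\int_D\|\nabla\fh\|_\infty\lesssim1$. Markov's inequality gives the first claim, and also $\Ph\{L(\cdot)>1/t\}\lesssim t$. Clearly $\Ph(u>\log n)\le C/n$.

Now consider a line with direction $e=\pm e_i$, and a point $z$ on it with $L(z)=L$. The inequality $u(z+te)\le u(z)+\tau$ holds unless $z$ is within $t$ of the upper endpoint of the interval $\{\partial_eu\le L\}$. Suppose next that $\partial_eu(z)>L/2$, and that $z$ is not within $t$ of the lower endpoint of the interval $\{\partial_eu>L/2\}$. Then $u_{L/4}(z)\le u(z-te)+\tau/4\le u(z)-\tau/4$. By Fubini's theorem, the points with $L(z)=L$ that violate \eqref{Eq:Regular} have volume at most $Ct$. There are $O(\log n)$ values of $L$.
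\end{proof}

The next lemma shows that $\fh$ cannot exceed $f_0$ by much, and that the excess is smaller where $u$ is nearly affine on long segments.

\begin{lem}
\label{Lem:OneSided}
If $t=s_n$, then $\int(\fh-f_0)_+\lesssim t$. If $t=r_n^2$, then $\int_D\ell_*(\fh-f_0)_+\lesssim t$.
\end{lem}

\begin{proof}
We treat $t=r_n^2$. For $t=s_n$, delete every mention of $\sigma$ and $\ell_*$, and use part (a) of Lemma~\ref{Lem:Noise} in place of part (b). For $\rho\in[t,1]$ and $\sigma\in(0,1]$, let
\[
Z=\{z\in R_L:v(z)-u(z)>\rho+\tau,\ \ell_*(z)\ge\sigma\}.
\]
It suffices to prove that
\begin{equation}
\label{Eq:Z}
\Ph(Z)\lesssim t\sigma^{-\gamma}/\rho.
\end{equation}
Indeed, $(\fh-f_0)_+\le\fh\,(2\tau+\int_t^1\one_{\{v-u>\rho+\tau\}}\,d\rho)$, and $\ell_*\ge t/2$ on $R_L$. The result then follows from Lemma~\ref{Lem:Regular} by summing over $L$ and dyadic $\sigma$.

\emph{Step 1: a test function.} Let $D_0=\{u\le4\log n\}$, and let $u^0$ equal $u$ on $D_0$ and $\infty$ elsewhere. We use the Macbeath regions of $u^0$ of height $\tau$. At a point $z\in Z$ these agree with those of $u$, because $\Delta_yu(z)\le\tau$ implies $u(z\pm y)\le1+3\log n$.

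For $z\in Z$, let $a$ support $u$ at $z$, and let $b\le v$ be affine with $b(z)>u(z)+\rho+\tau$. By continuity, there is $s\in(0,1]$ for which $a_z=(1-s)a+s(b-\rho)$ satisfies
\begin{equation}
\label{Eq:az}
\max_{D_0}(a_z-u)=\tau,\qquad a_z(z)\ge u(z),\qquad a_z-u\le s(v-u-\rho)\ \text{ on }D.
\end{equation}
By \eqref{Eq:Regular}, $a_z$ has slope at most $2L$. Put $W=\sup_{z\in Z}a_z$ and $g=(W-u)_+$ on $D$. Then $\nu(g)\ge0$ by \eqref{Eq:KKT}, and $f_0\le e^{-\rho}\fh$ wherever $g>0$.

\emph{Step 2: an upper bound for $\Ph(g\one_{D_0})$.} Let $w=(u^0)_{3L}$ and $\bar g=(W-w)_+$. Then $g\one_{D_0}\le\bar g\le\tau$, and Step~1 gives
\begin{equation}
\label{Eq:Three}
(1-e^{-\rho})\Ph(g\one_{D_0})\le\Pn g-P_0(g\one_{D_0})\le\xi(\bar g\one_B)+P_0(\bar g\one_B-g\one_{D_0})+\Pn(g\one_{D\setminus D_0}).
\end{equation}
We bound the three terms in turn.

First, the pair $(w/L,\max(W,w)/L)$ is $\sigma$-flat. To see this, suppose that $a_z(z'')>w(z'')$, and take $y\in M(z)$ with $\|y\|\ge\sigma$. The affine minorant $a_z-\tau$ of $w$ is within $\tau$ of $w$ at $z''$. By (M2), it is within $3\tau$ of $w$ at $z\pm y$, and one of these two points is at distance at least $\sigma$ from $z''$. So the first term is $\lesssim\tau t\sigma^{-\gamma}$.

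The second integrand vanishes outside $\{w<u^0,\ W>w\}$. At almost every point of this set, $\partial_ew=3L$ for some $e=\pm e_i$. From such a point onwards, $W-w\le\tau$ decreases in direction $e$ at rate at least $L$. For each $e$, these points therefore occupy length at most $t$ on each line parallel to $e$. So the second term is $\lesssim\tau t$.

For the third term, let $z'\in D\setminus D_0$ and $z\in Z$. The point $z+(z'-z)/u(z')$ lies in $D_0$. By concavity of $a_z-u$ and \eqref{Eq:az}, we get $g(z')\le\tau u(z')\le2\tau\{u(z')-\log n\}$. So the third term is $\lesssim\tau t$, by Lemma~\ref{Lem:Crude}. Altogether,
\begin{equation}
\label{Eq:gUpper}
\Ph(g\one_{D_0})\lesssim\tau t\sigma^{-\gamma}/\rho.
\end{equation}

\emph{Step 3: a lower bound.} Let $\epsilon=1/(5\log n)$, so that $u$ varies by at most $1/\epsilon$ on $D_0$. For $z\in Z$, let $z^*$ maximise $h=a_z-u$ over $D_0$, and put $x=z+\epsilon(z^*-z)$. The concave function $h$ increases along $[z,z^*]$ and takes values in $[0,\tau]$ there. Hence $z\in x+M(x)$ and $h(x)\ge\epsilon\tau$. Also $u(x)\le u(z)+1$.

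For $y\in M(x)$, we have $h(x+y)\ge2h(x)-\tau-h(x-y)\ge-2\tau$. By concavity of $h$ and convexity of $u$, it follows that on $U_z=x+\epsilon M(x)/6$,
\[
g\ge h\ge\epsilon\tau/2\qquad\text{and}\qquad|u-u(x)|\le1.
\]
Choose a maximal disjoint subfamily $\{U_j\}$ of these sets, with centres $x_j$. Each $U_z$ meets some $U_j$. Then $z\in x_j+14M(x_j)$ by (M4), and $\fh(z)\le e^3\fh(x_j)$. Therefore
\[
\Ph(Z)\le C\sum_j\fh(x_j)|M(x_j)|\le C\epsilon^{-d}\sum_j\Ph(U_j)\le C\epsilon^{-d-1}\tau^{-1}\Ph(g\one_{D_0}).
\]
Together with \eqref{Eq:gUpper}, this proves \eqref{Eq:Z}.
\end{proof}

Since $\|\fh-f_0\|_1=2\int(\fh-f_0)_+$, the first assertion of Lemma~\ref{Lem:OneSided} is the upper bound in Theorem~\ref{Thm:MLE}.

\begin{prooftitle}{of the upper bound in Theorem~\ref{Thm:Cov}}
Let $t=r_n^2$. By \eqref{Eq:Trace} and our normalisation, it suffices to show that $\nu(q)\lesssim t$. Fix $L$ and a power of two $\sigma\in[t/4,1]$, and use the Macbeath regions of $u$ of height $\tau=tL$. Let $G=G_{L,\sigma}$ be the set of $x\in D$ with $\sigma\le\ell(x)<2\sigma$ such that
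\begin{equation}
\label{Eq:G}
u(x\pm te_i/2)\le u(x)+\tau/2\ \text{ for all }i,\qquad\text{and, if }L>1,\qquad u(x)-u_{L/4}(x)\ge\tau/8.
\end{equation}
Write $\operatorname{conv}$ for the greatest convex minorant on $D$. With $\lambda=\tau/\{64(d+1)\sigma\}$, define
\[
W_1=\operatorname{conv}(u-\tau\one_G),\qquad W_2=\lambda q+\operatorname{conv}(u-\lambda q),\qquad W=\max(W_1,W_2,u_{L/4}),
\]
omitting $u_{L/4}$ if $L=1$. Let $\psi=u-W$ on $D$ and $\psi=0$ elsewhere, so that $0\le\psi\le\tau$.

\emph{Step 1: $W$ is strongly convex on $G$.} Let $x\in G$ be a convex combination $\sum_{i=0}^d\pi_iy_i$ of points of $D$, and let $\Gamma=\sum_i\pi_iu(y_i)-u(x)\ge0$. We have
\[
x+\pi_i(y_i-x)=(1-\pi_i)x+\pi_iy_i,\qquad x-\pi_i(y_i-x)=\pi_ix+\sum_{k\ne i}\pi_ky_k.
\]
Hence $\Delta_{\pi_i(y_i-x)}u(x)\le\Gamma$, and (M1) gives $\pi_i\|y_i-x\|\le2\sigma(1+\Gamma/\tau)$. Since $\|y_i-x\|\le2$,
\[
\lambda\sum_i\pi_i\|y_i-x\|^2-\Gamma\le(\tau+\Gamma)/16-\Gamma\le\tau/16.
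\]
By Carath\'eodory's theorem, this says that $W_2(x)\ge u(x)-\tau/16$. The other functions in the maximum are at most $u(x)-\tau/8$ at $x$. So $W-\lambda q$ is convex in a neighbourhood of each point of $G$.

\emph{Step 2: reduction to $\nu(W)$.} Let $(Y,X)$ be the coupling in \eqref{Eq:Trace}, and put $Y_s=Y+s(X-Y)$. By Step~1 and Taylor's formula,
\[
W(X)-W(Y)-\nabla W(Y)^T(X-Y)\ge\lambda\|X-Y\|^2\int_0^{1/2}\one_G(Y_s)\,ds.
\]
The left-hand side has expectation $\nu(W)$. Now suppose that $Y\in R_L$ and $s\le1/2$. Since $u$ is affine on $[Y,X]$, convexity and \eqref{Eq:Regular} give $u(Y_s\pm(1-s)te_i)\le u(Y_s)+(1-s)\tau$. Moreover, $u-u_{L/4}$ is concave and non-negative on this segment. So $Y_s$ satisfies \eqref{Eq:G}, and hence lies in $G_{L,\sigma}$ for some $\sigma$. By Lemma~\ref{Lem:Regular} and \eqref{Eq:KKT},
\begin{equation}
\label{Eq:Reduce}
\nu(q)\lesssim t+\sum_{L,\sigma}\frac{\nu(W)}\lambda,\qquad\text{where}\qquad\nu(W)=-\nu(\psi)=(\Ph-P_0)\psi-\xi(\psi).
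\end{equation}
The sum has $O(\log^2n)$ terms.

\emph{Step 3: the term $(\Ph-P_0)\psi$.} Let $z$ be an interior point of a cell with $\psi(z)>0$. Since $\psi\le u-W_1$, we can write $z=\sum_{i=0}^d\pi_iy_i$ with
\[
\tau\sum_{i:y_i\in G}\pi_i-\Gamma\ge\psi(z)/2,\qquad\text{where }\Gamma=\sum_i\pi_iu(y_i)-u(z)\ge0.
\]
Thus $\Gamma\le\tau$, and some $y_i\in G$ has $\pi_i\ge c\psi(z)/\tau$. For $y\in M(y_i)$, convexity gives $\Delta_{\pi_iy}u(z)\le2\Gamma+\pi_i\tau\le3\tau$. Hence $\ell(z)\ge\pi_i\sigma/3$, and so $\psi(z)\le C\lambda\ell(z)$.

If $L>1$, then $u(z)>u_{L/4}(z)$, so $\|\nabla u(z)\|_\infty>L/4$. In all cases, therefore, $L(z)\ge L/2$, and $\ell(z)\le2\ell_*(z)$ by (M1). Lemma~\ref{Lem:OneSided} now gives
\[
\lambda^{-1}(\Ph-P_0)\psi\le C\int_D\ell_*(\fh-f_0)_+\lesssim t.
\]

\emph{Step 4: the term $\xi(\psi)$.} By \eqref{Eq:G}, an affine function $a\le u$ of slope at least $3L$ satisfies $a\le u-\tau$ on $G$. It follows that
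\begin{equation}
\label{Eq:Steep}
a\le W\text{ for every affine }a\le u\text{ of slope at least }3L.
\end{equation}
In particular, if $\psi(z)>0$, then every affine function supporting $u$ at $z$ has slope less than $3L$.

We claim that $\psi=u_{3L}-W_{3L}$ on $\R^d$. Suppose first that $u_{3L}(z)$ is attained by a minorant $a$ of slope $3L$. Then $W_{3L}(z)=u_{3L}(z)$ by \eqref{Eq:Steep}. Also $\psi(z)=0$, since otherwise $u_{3L}(z)=u(z)$ and $a$ would support $u$ at $z$.

In the remaining case, $u_{3L}(z)=u(z)$, and all affine functions supporting $u$ at $z$ have slope less than $3L$, so $z$ is interior to $D$. Let $a_0$ be one of them. If $a\le W$ has slope greater than $3L$, then some convex combination $a'$ of $a$ and $a_0$ has slope $3L$. It satisfies $a'(z)\ge a(z)$, and $a'\le W$ by \eqref{Eq:Steep}. Hence $W_{3L}(z)=W(z)$, which proves the claim.

The pair $(u_{3L}/L,W_{3L}/L)$ is therefore admissible, and it is also $\sigma$-flat. Indeed, suppose that $\psi(z)>0$, and let $a$ support $u$ at $z$, so that $a\le u_{3L}$. Since $a(z)>W_1(z)$, there is $x\in G$ with $(u-a)(x)<\tau$. By (M2), $u_{3L}-a\le3\tau$ on $x+M(x)$, and this set contains a point at distance at least $\sigma$ from $z$. By Lemma~\ref{Lem:Noise}(b),
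\[
\lambda^{-1}|\xi(\psi)|\lesssim(\sigma/\tau)Lt^2\sigma^{-\gamma}\le t.
\]
Substituting the bounds of Steps~3 and~4 into \eqref{Eq:Reduce} completes the proof.
\end{prooftitle}

\subsection{Lower bounds}

We now drop the normalisation of $\Sigma$, and suppose that $f_0$ is supported on $[0,1]^d$, with $|v|\le C$ there. By Lemma~\ref{Lem:Crude} and equivariance, $\sup\fh\le C$ with high probability. We abbreviate $d_H(\fh,f_0)$ to $d_H$.

\begin{lem}
\label{Lem:Adapt}
Divide $[0,1]^d$ into $k\le n$ congruent boxes, and let $s=(k/n)^\gamma$. Suppose that $v=v_0+r$, where $v_0$ is affine on each box and $|r|\le\eta\le c$, with $c$ sufficiently small. Then with high probability, for all $\delta\in(0,1]$,
\[
\nu(v)+d_H^2\lesssim\delta^{-\gamma}s\|\fh-f_0\|_1+\delta^{1-2\gamma}s^2+\eta s+k/n.
\]
\end{lem}

\begin{proof}
Put $\theta=v-u$, $\varphi=v_0-u$ and $\bar\varphi=\max(\varphi,-3)$. Then $\varphi$ is concave on each box, $|\bar\varphi|\le C$, and $\theta\le\bar\varphi+r\le2(e^{\theta/2}-1)$. Since $\Ph\theta\ge0$, we have $\nu(v)=\nu(\theta)\le\Pn\theta$. Since $2P_0(e^{\theta/2}-1)=-d_H^2$, it follows that
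\begin{equation}
\label{Eq:Basic}
\nu(v)+d_H^2\le\xi(r)+\xi(\bar\varphi).
\end{equation}
Hoeffding's inequality gives $|\xi(r)|\lesssim\eta n^{-1/2}\le\eta s$.

Cut each side of each box at the relative positions $2^{-i}$ and $1-2^{-i}$, for $1\le i\le3\log_2n$, and discard the two end intervals. The discarded region has volume at most $Cn^{-3}$, and contains no observation with high probability. The rest of each box is divided into $O(\log^dn)$ sub-boxes $F$, for each of which $3F$ lies in that box. Define
\[
h_F^2=\frac1{|F|}\int_{3F}(\fh^{1/2}-f_0^{1/2})^2,\qquad m_F=\frac1{|F|}\int_{3F}|\fh-f_0|.
\]
Then $\sum_F|F|h_F^2\lesssim d_H^2$ and $\sum_F|F|m_F\lesssim\|\fh-f_0\|_1$. Let $c_2$ be a small constant.

Suppose first that $h_F>c_2$. Lemma~\ref{Lem:Local}(b), applied to the level sets of $\bar\varphi$, gives $|\xi(\bar\varphi\one_F)|\lesssim|F|h_F^2(n|F|)^{-2/(d+3)}+1/n$. For a large enough constant $C_2$, the first terms sum to at most $d_H^2/4$ over those $F$ with $n|F|\ge\log^{C_2}n$. For the other $F$, we have $|\xi(\bar\varphi\one_F)|\lesssim1/n$. So these sub-boxes contribute at most $d_H^2/4$ plus a term $\lesssim k/n$.

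Suppose next that $h_F\le c_2$, and let $\epsilon_F=C\{\min(h_F,m_F)+\eta\}$. By Markov's inequality, $|\varphi|\le\epsilon_F$ on all but a proportion of $3F$ that can be made as small as we please by the choice of $C$. The convex set $\{\varphi\ge-\epsilon_F\}$ then contains $2F$. If $\varphi(z)>3\epsilon_F$ for some $z\in2F$, then $\varphi>\epsilon_F$ on a translate of $F$ inside $2F$, which is impossible. Hence $|\varphi|\le3\epsilon_F\le3$ on $2F$, and Lemma~\ref{Lem:Local}(a) gives
\[
|\xi(\bar\varphi\one_F)|\lesssim\{\min(h_F,m_F)+\eta\}|F|^{1-\gamma}n^{-\gamma}+1/n.
\]
We use $m_F$ when $|F|\ge\delta/k$, and $h_F$ with Cauchy--Schwarz otherwise. The sum over these $F$ is then
\[
\lesssim\delta^{-\gamma}s\|\fh-f_0\|_1+\delta^{1/2-\gamma}s\,d_H+\eta s+k/n.
\]
Substituting into \eqref{Eq:Basic}, and absorbing the terms in $d_H$ into the left-hand side, gives the result because $\nu(v)\ge0$.
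\end{proof}

\begin{prooftitle}{of the lower bound in Theorem~\ref{Thm:Cov}}
Let $f_0=f_\flat$, $t=r_n^2$ and $q'(x)=x_1^2+\dots+x_{d-1}^2$. Divide each of the first $d-1$ sides of the cube into $\lceil t^{-1/2}\rceil$ equal parts. Lemma~\ref{Lem:Adapt} applies with $\eta\le Ct$, $s\le Ct$ and $k/n\le Ct^2$, by \eqref{Eq:Balance}. With $\delta=1$, it gives $\nu(q')+d_H^2\lesssim t\,d_H+t^2$. So, for $\Lambda=\log^{C_3}n$ with $C_3\ge1$ large enough, we have with high probability that
\begin{equation}
\label{Eq:Flat}
\nu(q')\le\Lambda t^2,\qquad\|\fh-f_0\|_1\le\Lambda t.
\end{equation}

Now divide the cube into $m$ boxes with sides $\alpha,\dots,\alpha,\beta$, where $\log^2n\le m\le n$. Fix a smooth, non-zero function $\chi:(0,1)^d\to[0,1]$ of compact support, and let $\chi_1,\dots,\chi_m$ be its rescaled copies on these boxes. Put $g=\sum_j\operatorname{sgn}\{\xi(\chi_j)\}\chi_j$. Comparing second and fourth moments gives $\E|\xi(\chi_j)|\ge c(nm)^{-1/2}$. By the bounded differences inequality, $\xi(g)=\sum_j|\xi(\chi_j)|\ge c(m/n)^{1/2}$ with probability at least $1-e^{-cm}$.

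The function $C(q'/\alpha^2+x_d^2/\beta^2)-g$ is convex, and $\nu(g)\ge\xi(g)-\|\fh-f_0\|_1$. Thus \eqref{Eq:KKT} and \eqref{Eq:Flat} give
\begin{equation}
\label{Eq:Lower}
C\nu(x_d^2)/\beta^2\ge c(m/n)^{1/2}-C\Lambda t^2/\alpha^2-\Lambda t.
\end{equation}

If $d\le4$, take $1/\alpha=\lceil t^{-1/2}\rceil$ and $1/\beta=\lceil\Lambda^3\rceil$. Then $(m/n)^{1/2}$ is of order $\Lambda^{3/2}t$, which dominates the other two terms. Hence $\nu(x_d^2)\ge\beta^2t\gtrsim t$.

If $d\ge5$, take $1/\alpha=\lceil1/(\Lambda t)\rceil$ and $1/\beta=\lfloor n\alpha^{d-1}\rfloor$, which is of order $\Lambda^{d-1}t^{-1/2}$. Then $n/2\le m\le n$, so the right-hand side of \eqref{Eq:Lower} is at least $c$. Hence $\nu(x_d^2)\ge c\beta^2\gtrsim t$.

In both cases, the result follows from \eqref{Eq:Trace}.
\end{prooftitle}

\begin{prooftitle}{of the lower bound in Theorem~\ref{Thm:MLE}}
For $d\le4$, the bound follows from the minimax lower bound $cn^{-2/(d+4)}$; see Kur et al.\ (2019), who prove it for $d\ge2$ and give references for $d=1$.

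Let $d\ge5$. Divide each side of the cube into $\lceil s_n^{-1/2}\rceil$ equal parts. Let $v$ be the sum of the piecewise linear interpolants of $x_1^2,\dots,x_d^2$ on this grid, plus a normalising constant. Lemma~\ref{Lem:Adapt} applies with $\eta=0$, with $k$ of order $n^{1/2}$ and with $s$ of order $s_n=n^{-1/d}$. The function $q-v$ is within $Cs_n$ of a constant, so Hoeffding's inequality gives $|\nu(q-v)|\lesssim s_n(n^{-1/2}+\|\fh-f_0\|_1)$.

On the other hand, since $\sup\fh\le C$, the balls of radius $cn^{-1/d}$ about the observations have total $\Ph$-mass at most $1/2$. By \eqref{Eq:Trace}, $\nu(q)\ge cs_n^2$. Thus, with high probability,
\[
s_n^2\lesssim\delta^{-2/d}s_n\|\fh-f_0\|_1+\delta^{1-4/d}s_n^2+n^{-1/2}.
\]
Take $\delta$ to be a sufficiently large negative power of $\log n$. As $d\ge5$, the last two terms can be absorbed into the left-hand side, and $\|\fh-f_0\|_1\gtrsim s_n$.
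\end{prooftitle}

\subsection{The smoothed estimator}

Given the data, let $V\sim N_d(0,\hat A)$, and write $\E_V$ for expectation over $V$. Suppose that $f_0\in\mathcal F_d$ satisfies $f_0(x)\le e^{-a_0\|x\|+b_0}$, and let $0\le a<a_0$. The convex set $\{f_0>s\}$ lies in the ball of radius $R_s=(b_0-\log s)/a_0$. It therefore differs from its translate by $y$ in volume at most $C\|y\|R_s^{d-1}$. Integrating over $s\in(0,e^{b_0})$ gives
\begin{equation}
\label{Eq:Shift}
\int e^{a\|x\|}|f_0(x-y)-f_0(x)|\,dx\le C'\|y\|e^{a\|y\|},
\end{equation}
where $C'$ depends only on $a$, $a_0$, $b_0$ and $d$.

\begin{prooftitle}{of Theorem~\ref{Thm:Main}}
For the upper bound, we may take $f_0$ to be isotropic, so that $a_0$ and $b_0$ depend only on $d$. By \eqref{Eq:Shift} with $a=0$, Lemma~\ref{Lem:Crude} and Theorem~\ref{Thm:Cov},
\[
\|\ft-f_0\|_1\le\|\fh-f_0\|_1+C\E_V\|V\|\le2d_H(\fh,f_0)+C(\tr\hat A)^{1/2}\lesssim r_n
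\]
with high probability.

For the lower bound, let $f_0=f_\flat$ and $h=r_n\log^{-C}n$, with $C$ so large that $\hat A_{dd}\ge h^2$ with high probability. The last coordinate is uniform under $f_\flat$, so \eqref{Eq:Flat} gives $\Ph(x_d\le h)\ge h-\Lambda r_n^2\ge h/2$. Since $V_d<-h$ with conditional probability at least $c$, and $f_\flat$ vanishes when $x_d<0$,
\[
d_H^2(\ft,f_\flat)\ge\int_{\{x_d<0\}}\ft\ge ch.
\]
Both losses are at most $2$, so the statements about expectations follow.
\end{prooftitle}

\begin{prooftitle}{of Corollary~\ref{Cor:Weighted}}
By \eqref{Eq:Shift} and Cauchy--Schwarz, the integral is at most
\[
\E_V(e^{a\|V\|})\,d_H(\fh,f_0)\Bigl\{2\int e^{2a\|x\|}(\fh+f_0)\Bigr\}^{1/2}+C'\E_V(\|V\|e^{a\|V\|}).
\]
Since $2a<a_0$, the term in braces is almost surely bounded, by the consistency of $\fh$ in exponentially weighted total variation (Cule and Samworth, 2010, Theorem~4). By Lemma~\ref{Lem:Crude}, Theorem~\ref{Thm:Cov} and the Borel--Cantelli lemma, both $d_H(\fh,f_0)$ and $(\tr\hat A)^{1/2}$ are almost surely $O(r_n\log^Cn)$.
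\end{prooftitle}

\begin{prooftitle}{of Corollary~\ref{Cor:Smooth}}
Let $g_s=f_0*\phi_{s\hat A}$. Convolution contracts both distances, so the distance from $\ft$ to $f_0$ is at most that from $\fh$ to $f_0$ plus that from $g_1$ to $f_0$.

\textbf{(a)} By convexity of $d_H^2$, we have $d_H^2(g_1,f_0)\le\E_Vd_H^2\{f_0(\cdot-V),f_0\}\le\tr(\hat A)\int\|\nabla f_0^{1/2}\|^2$. Now apply Theorem~\ref{Thm:Cov} and Lemma~\ref{Lem:Crude}.

\textbf{(b)} With $h=\tr(\hat A\nabla^2f_0)/2$, we have $\partial_sg_s=h*\phi_{s\hat A}$. By Cauchy--Schwarz, $\int(\partial_sg_s)^2/g_s\le\int h^2/f_0$. Integrating $\partial_sg_s^{1/2}$ over $s\in[0,1]$ gives $d_H(g_1,f_0)\le C\tr(\hat A)$, which is $\lesssim r_n^2\le s_n$ with high probability. The two claims follow, the second by Theorem~\ref{Thm:MLE}.
\end{prooftitle}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

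Arya, R., Arya, S., da Fonseca, G. D. and Mount, D. M. (2019). Optimal bound on the combinatorial complexity of approximating polytopes. arXiv:1910.14459.

Barber, R. F. and Samworth, R. J. (2021). Local continuity of log-concave projection, with applications to estimation under model misspecification. \emph{Bernoulli} \textbf{27}, 2437--2472.

Bronshtein, E. M. (1976). $\epsilon$-entropy of convex sets and functions. \emph{Siberian Math. J.} \textbf{17}, 393--398.

Chen, Y. and Samworth, R. J. (2013). Smoothed log-concave maximum likelihood estimation with applications. \emph{Statist. Sinica} \textbf{23}, 1373--1398. Theorem numbers refer to arXiv:1102.1191.

Cule, M. and Samworth, R. (2010). Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.} \textbf{4}, 254--270.

Cule, M., Samworth, R. and Stewart, M. (2010). Maximum likelihood estimation of a multi-dimensional log-concave density. \emph{J. Roy. Statist. Soc. B} \textbf{72}, 545--607.

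D\"umbgen, L. and Rufibach, K. (2009). Maximum likelihood estimation of a log-concave density and its distribution function: basic properties and uniform consistency. \emph{Bernoulli} \textbf{15}, 40--68.

D\"umbgen, L., Samworth, R. and Schuhmacher, D. (2011). Approximation by log-concave distributions, with applications to regression. \emph{Ann. Statist.} \textbf{39}, 702--730.

Ewald, G., Larman, D. G. and Rogers, C. A. (1970). The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika} \textbf{17}, 1--20.

Feng, O. Y., Guntuboyina, A., Kim, A. K. H. and Samworth, R. J. (2021). Adaptation in multivariate log-concave density estimation. \emph{Ann. Statist.} \textbf{49}, 129--153.

Kim, A. K. H. and Samworth, R. J. (2016). Global rates of convergence in log-concave density estimation. \emph{Ann. Statist.} \textbf{44}, 2756--2779.

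Kur, G., Dagan, Y. and Rakhlin, A. (2019). Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.

Kur, G., Gao, F., Guntuboyina, A. and Sen, B. (2024). Convex regression in multidimensions: suboptimality of least squares estimators. \emph{Ann. Statist.} \textbf{52}; arXiv:2006.02044.

Laha, N. (2021). Adaptive estimation in symmetric location model under log-concavity constraint. arXiv:2105.04287.

Macbeath, A. M. (1952). A theorem on non-homogeneous lattices. \emph{Ann. of Math.} \textbf{56}, 269--293.

Saha, R., Das, P. and Laha, N. (2023). Revisiting the two-sample location shift model with a log-concavity assumption. arXiv:2311.18277.

Samworth, R. J. (2025). Nonparametric inference under shape constraints: past, present and future. arXiv:2509.26040.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} \textbf{36}, 423--439.

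\endgroup

\end{document}
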